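\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title{A universal law for zonal flights and the role of dynamical traps in a meandering jet flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Uleysky, Budyansky, and Prants [Chaos {\bf 17}, 043105 (2007)] computed the statistics of zonal flights in a modulated meandering jet and related their features phenomenologically to dynamical traps. We derive the distribution of westward flights in the same flow, with proof, for a weak and fast modulation. The probability that a flight covers at least $n$ frames is asymptotic to $W_n/n$, where $W_n$ is the mean distance reached by a planar random walk with $n$ unit steps. This holds uniformly for $n\le\kappa^{1-\delta}$, with any $\delta>0$, where $\kappa$ is the ratio of the modulation frequency to the saddle exponent. In this range long flights obey $P(|x_f|>x)\sim\pi/\sqrt{2x}$, with no dependence on the parameters of the jet. For the separatrix map, this proves the diffusive recurrence law of Chirikov and Shepelyansky over the same range. The flights that make up the law are uniformly hyperbolic, so traps contribute a vanishing fraction of it.
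\end{abstract}

\section{Introduction}

{\bf A tracer in the stochastic layer of a meandering jet moves in zonal flights, which are separated by reversals of its zonal velocity. Histograms of these flights have been interpreted by matching their peaks and tails to sticky zones of the flow. Here the distribution of westward flights is calculated from the advection equations for weak and fast modulation. It is a power law with an explicit prefactor over a growing range of lengths. No randomness or ergodicity is assumed. The calculation also gives a length below which dynamical traps cannot change the leading-order statistics.}

\centerline{\rule{0.4\textwidth}{1pt}}

Kinematic jets are standard models of mixing in currents such as the Gulf Stream \cite{S92}. For the modulated Bickley jet, Refs.~\cite{PBUZ06,UBP07} computed the distributions of the lengths $x_f$ and durations $T_f$ of flights. Ref.~\cite{UBP07} attributed short flights to rotational-island and saddle traps, and long flights to ballistic-island traps, in the sense of Zaslavsky \cite{Z02}. These conclusions are numerical, and they give no formula for the distributions.

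The natural reduced model is the separatrix map \cite{C79,PT07}. Chirikov and Shepelyansky \cite{CS84} (see also \cite{C00}) found that, for a large frequency parameter $\kappa$, the probability of not returning to the separatrix within $n$ steps first decays as $n^{-1/2}$. Their evidence was a simulation and a diffusion estimate, which places the end of this regime at $n\sim\kappa^2$. We know of no proof of the law. The difficulty is that the map has folds and elliptic islands, so it is not uniformly hyperbolic.

The closest rigorous results concern related maps. De Simoi \cite{DS13} showed that escaping orbits have zero measure in certain anti-integrable limits of the standard map. Blumenthal, De Simoi, and Zhang \cite{BDZ20} proved a central limit theorem for the standard map with large parameter $K$, for times $o(K^{1/4})$. A flight of $n$ frames has local parameter $K\approx\kappa/\sqrt n$, so that time scale corresponds to $n\ll\kappa^{2/9}$.

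Our aim is to prove the flight law for the jet itself, with its exact constant, for all $n\le\kappa^{1-\delta}$. This corresponds to times of almost $K^2$. We borrow from Ref.~\cite{DS13} the idea of discarding only orbits that are critical at two successive steps. The Bessel factors in our drift estimate are of the kind found in the formal expansion of Rechester and White \cite{RW80}.

Section~2 states the result and reduces it to the separatrix map. Section~3 treats flights of bounded length. Section~4 locates and measures the set where trapping can occur. Section~5 treats long flights and completes the proofs.

\section{Flights in the weakly modulated jet}

\subsection{The flow and the flight law}

In the co-moving frame, tracers obey $\dot x=u=-\partial_y\Psi$ and $\dot y=\partial_x\Psi$, where
\begin{equation}
\Psi=-\tanh\frac{y-A\cos x}{L\sqrt{1+A^2\sin^2x}}+Cy,\qquad A=A_0+\varepsilon\cos\omega t .
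\end{equation}
We fix positive $L,C,A_0$ such that
\begin{equation}\label{hyp}
LC\sqrt{1+A_0^2}<1,\qquad A_0L\theta_0<1,\qquad \theta_0:=\operatorname{Arsech}\sqrt{LC}.
\end{equation}
For the parameters of Ref.~\cite{UBP07}, the two left-hand sides are about $0.09$ and $0.98$.

Put $D=LC\sqrt{1+A^2\sin^2x}$ and $\theta=\operatorname{Arsech}\sqrt D$. The northern turning curve is $Y(x,A)=A\cos x+D\theta/C$, and $u<0$ above it. At fixed $x$, the function $\Psi$ has a nondegenerate minimum on this curve, with value $\Psi_*=CA\cos x+D\theta-\tanh\theta$. Differentiation gives
\[
\partial_x\Psi_*=-CA\sin x\,\Bigl(1-\frac{AL\theta\cos x}{\sqrt{1+A^2\sin^2x}}\Bigr).
\]
Since $\theta\le\theta_0$, the bracket is positive for small $\varepsilon$. Hence
\[
\mu(x,A):=\Psi_*(0,A)-\Psi_*(x,A)\asymp x^2\qquad(|x|\le\pi).
\]
The point $(0,Y(0,A_0))$ is a saddle of the steady flow. Its exponent $\lambda$ and the frequency parameter $\kappa$ are given by
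\[
\lambda^2=2C^2A_0L^{-1}\sqrt{1-LC}\,(1-A_0L\theta_0),\qquad\kappa=\omega/\lambda .
\]

Let $E=\Psi-\Psi_*(0,A(t))$ be the energy measured from the instantaneous saddle. Then $\dot E=\dot A\,G$, where $G=\partial_A\Psi-C$ vanishes at that saddle. Let $G_0(s)$ be the value of $G$ along the steady westward separatrix, timed so that $x=\pi$ at $s=0$. This function is even and decays exponentially. Also $G_0(0)<0$, because $\partial_A\Psi<0$ at $x=\pi$. The Melnikov amplitude
\[
M(\omega)=-\omega\int_{-\infty}^{\infty}G_0(s)\cos\omega s\,ds
\]
is therefore real analytic and has only isolated zeros.

A flight is an orbit segment between successive sign changes of $u$. We consider northern westward flights; the southern ones are their symmetric images. A flight \emph{covers $N$ frames} if it crosses exactly $N+1$ of the lines $x\equiv\pi\pmod{2\pi}$. Let $P$ be the distribution of flights with $N\ge1$, weighted by the fluid flux $|u|\,dy\,dt$ at their first crossing. This is the usual entry-set ensemble \cite{M97}. It counts the flights made per unit time by uniformly spread tracers.

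Let $W_n$ be the mean of $|e^{i\vartheta_1}+\dots+e^{i\vartheta_n}|$ over independent uniform angles. One has $W_1=1$, $W_2=4/\pi$, and $W_3=1.5746\ldots$ \cite{BNSW11}. The central limit theorem gives $W_n\sim\sqrt{\pi n}/2$.

\begin{theorem}\label{jet}
Assume \eqref{hyp} and let $0<\delta\le1/2$. Then
\[
\lim_{\substack{\omega\to\infty\\ M(\omega)\ne0}}\ \limsup_{\varepsilon\to0}\ \max_{1\le n\le\kappa^{1-\delta}}\Bigl|\frac{P(N\ge n)}{W_n/n}-1\Bigr|=0 .
\]
The same holds with $N\ge n$ replaced by $|x_f|>2\pi(n+\frac12)$, or by $T_f>(n+\frac12)|\ln\varepsilon|/\lambda$.
\end{theorem}

In particular, for large $n$ in this range,
\begin{equation}\label{tails}
P(|x_f|>x)\sim\frac{\pi}{\sqrt{2x}},\qquad P(T_f>T)\sim\frac12\sqrt{\frac{\pi|\ln\varepsilon|}{\lambda T}} .
\end{equation}

\subsection{Turning points and saddle passages}

In this subsection $\omega$ is fixed. For $y\ge Y$ and $|x|\le\pi$ we have $|G|\lesssim|x|+|u|$ and $u^2\asymp\min(1,E+\mu)$. So there is a constant $k_0$ such that
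\begin{equation}\label{dE}
|dE/dx|\le k_0\varepsilon\qquad\text{whenever }E\ge-\mu/2 .
\end{equation}
A particle cannot turn while $E>0$, and it can reach $x=0$ only with $E\ge0$.

Suppose that a particle crosses $x=\pi$ westward, with phase $\varphi=\omega t$ and energy $E=\varepsilon e$. Define
\[
e^{+}=e-\omega\int_0^\infty G_0(s)\sin(\varphi+\omega s)\,ds,\qquad
e^{-}=e+\omega\int_{-\infty}^0G_0(s)\sin(\varphi+\omega s)\,ds .
\]
Then $e^+-e^-=M\sin\varphi$.

\begin{lemma}\label{pass}
Let $\varepsilon\to0$.

(a) If $e^+>0$, the particle reaches $x=-\pi$ without turning, after a time $\lambda^{-1}\ln(B/\varepsilon e^+)+o(1)$. Here $B>0$ is a constant. The value of $e^-$ at the new crossing is $e^++o(1)$.

(b) If $e^+<0$, the particle turns at a point $0<x=O(\sqrt\varepsilon)$, after a time $|\ln\varepsilon|/2\lambda+O(1)$.

(c) There is a constant $e_0$ such that particles with $e<-e_0$ cannot reach $x=0$ without turning, while those with $e>e_0$ reach $x=-\pi$ without turning.

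Parts (a) and (b) are uniform on compact sets of $(\varphi,e)$ where $e^+\ne0$. All parts hold backward in time, with $e^+$ and $e^-$ exchanged.
\end{lemma}

\begin{proof}
Let $e$ be bounded. Choose $K$ so that $\mu\ge2(|e|+k_0\pi)\varepsilon$ for $K\sqrt\varepsilon\le x\le\pi$. Then \eqref{dE} holds throughout this interval. On every fixed interval $[x_0,\pi]$ the orbit converges to the separatrix, and the remaining part changes $E$ by $O(\varepsilon x_0)$. Integrating $\dot E=\dot AG$ gives
\begin{equation}\label{half}
E=\varepsilon(e^++o(1))\qquad\text{at }x=K\sqrt\varepsilon .
\end{equation}

(a) By \eqref{dE}, $E$ stays positive near $x=0$, and $E(x)=E(0)+O(\varepsilon|x|)$ on $[-\pi,\pi]$. Thus
\[
E(x)+\mu(x,A)=\bigl(E(0)+\mu(x,A_0)\bigr)\bigl(1+O(\sqrt\varepsilon)\bigr).
\]
By the Morse lemma, $|u|/\sqrt{E+\mu}$ is a smooth positive function of $x$, $A$, and $\sqrt{E+\mu}$. So $\int dx/|u|$ differs by $O(\sqrt\varepsilon|\ln\varepsilon|)$ from the steady passage time at energy $E(0)$. That time is $\lambda^{-1}\ln(B/E(0))+o(1)$. The time-reversed form of \eqref{half} gives the claim about $e^-$.

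(b) Magnify the neighborhood of the saddle by $\varepsilon^{-1/2}$. On compact sets the velocity field converges, uniformly in time, to the linear saddle field. A linear orbit with negative energy, $x>0$, and $u\le0$ crosses $u=0$ transversally at positive $x$ within a bounded time. Hence so does the true orbit. The time needed to reach $x=K\sqrt\varepsilon$ follows from $|u|=\lambda x\,(1+O(x+\varepsilon/x^2))$.

(c) Take $e_0=2\pi k_0+1$. The case $e>e_0$ follows from \eqref{dE}. If a particle with $e<-e_0$ reached $x=0$ without turning, it would have $E=-e_0\varepsilon$ at some earlier moment. Choose $K$ as above with $|e|=e_0$. By \eqref{dE}, the particle would then or later be at $0<x\le K\sqrt\varepsilon$ with $-2e_0\le E/\varepsilon\le-1$. The argument for (b) makes it turn before $x=0$, a contradiction.

The backward statements follow from the symmetry $t\to-t$, $x\to2\pi-x$.
\end{proof}

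The flux through $x=\pi$ is $dE\,dt=(\varepsilon/\omega)\,de\,d\varphi$. By (c), the first crossings of flights with $N\ge1$ lie in $|e|\le e_0$. By (a) and (b), the indicator of this set converges almost everywhere to that of $\{e^-<0<e^+\}$.

Measure $e^\pm$ in units of $|M|$, and shift $\varphi$ by $\pi$ if $M<0$. Successive crossings then converge to an orbit of the separatrix map
\begin{equation}\label{map}
h_{j+1}=h_j+\sin\varphi_j,\qquad\varphi_{j+1}=\varphi_j+c-\kappa\ln h_{j+1},
\end{equation}
with $c=\kappa\ln(B/\varepsilon|M|)\bmod2\pi$. The initial point is uniform in the lobe
\[
\Lambda=\{(\varphi_0,h_1):0<h_1<\sin\varphi_0\},\qquad|\Lambda|=2,
\]
and $N=\sup\{n:h_1,\dots,h_n>0\}$.

Apply dominated convergence along any sequence $\varepsilon\to0$ on which $c$ converges. For each fixed $n$, it shows that the values of $P(N\ge n)$ for the jet and for the map differ by $o(1)$. By (a) and (b), for bounded $N$ both $|x_f|/2\pi$ and $\lambda T_f/|\ln\varepsilon|$ equal $N+1+o(1)$ in probability. A flight with larger $N$ is bounded below in length and duration by its initial part. So Theorem~\ref{jet} follows from the next result.

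\begin{theorem}\label{sep}
For the map \eqref{map}, $P(N\ge n)=(1+o(1))\,W_n/n$ as $\kappa\to\infty$, uniformly in $c$ and in $1\le n\le\kappa^{1-\delta}$.
\end{theorem}

\section{Short flights}

From now on $t$ is an integer. We call $(\varphi_t,h_t)$, for $1\le t\le N$, a point of \emph{age} $t$. The map preserves area, and the age of a point is determined by its backward orbit. Hence points of different ages form disjoint subsets of the half-cylinder $h>0$.

Vary a flight at fixed $\varphi_0$, and put $\xi_j=\partial\varphi_j/\partial\varphi_1$, so that $\xi_0=0$ and $\xi_1=1$. Set
\[
a_j=h_j/\kappa,\qquad d_j=a_j+a_{j+1}-\cos\varphi_j .
\]
Linearizing \eqref{map} gives $a_{j+1}\xi_{j+1}+a_j\xi_{j-1}=d_j\xi_j$. The ratios $p_j=a_{j+1}\xi_{j+1}/\xi_j$ therefore satisfy
\begin{equation}\label{piv}
p_1=d_1,\qquad p_j=d_j-a_j^2/p_{j-1}.
\end{equation}

At age $t$, let $X=\xi_t^{-1}\partial/\partial\varphi_1$. Then $X\varphi_t=1$, and
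\begin{equation}\label{w}
w_j:=X\varphi_j=\prod_{i=j}^{t-1}\frac{a_{i+1}}{p_i}\quad(j\ge1),\qquad X\ln h_j=-\frac{w_j-w_{j-1}}{\kappa},
\end{equation}
with $w_0=0$. The area element is $\cJ\,d\varphi_0\,|d\varphi_t|$, where $\cJ=a_1|w_1|$. Up to boundary terms, we thus have
\begin{equation}\label{parts}
\int XU=-\int U\,X\ln\cJ,\qquad X\ln\cJ=\sum_{j=1}^tX\ln h_j-\sum_{j=1}^{t-1}X\ln|p_j| .
\end{equation}
Differentiating \eqref{piv} gives
\begin{equation}\label{dp}
X\ln|p_j|=\frac{Xd_j}{p_j}+\frac{a_j^2}{p_{j-1}p_j}\bigl(X\ln|p_{j-1}|-2X\ln h_j\bigr),
\end{equation}
where the last term is absent for $j=1$.

\begin{lemma}\label{iid}
Fix $t$ and let $\kappa\to\infty$. Uniformly in $c$, the distribution of $(h_1,\varphi_0,\dots,\varphi_t)$ restricted to $\{N\ge t\}$ converges weakly to the one obtained by taking $\varphi_1,\dots,\varphi_t$ uniform and independent of each other and of $(\varphi_0,h_1)$.
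\end{lemma}

\begin{proof}
We use induction on $t$. Let $U(h_1,\varphi_0,\dots,\varphi_{t-1})$ be smooth, with compact support in the set where $h_0<0<h_1,\dots,h_t$ and $\cos\varphi_j\ne0$ for $1\le j<t$. On this support $p_j=-\cos\varphi_j+O(1/\kappa)$. By \eqref{w}--\eqref{dp}, both $XU$ and $X\ln\cJ$ are $O(1/\kappa)$. Applying \eqref{parts} to $Ue^{ik\varphi_t}$ gives $\int Ue^{ik\varphi_t}=O(1/\kappa)$ for each $k\ne0$. By the induction hypothesis, the part of $\{N\ge t\}$ outside such compact sets has arbitrarily small limiting measure.
\end{proof}

Let $S_k$ be a sum of $k$ sines of independent uniform angles, and put $S_t^*=\max_{0\le k\le t}S_k$. Read the limiting walk backward from $h_t=h$. The limiting area of the points of age $t$ then has the density
\begin{equation}\label{dens}
2\pi\operatorname{Prob}(S^*_{t-1}<h<S^*_t)
\end{equation}
with respect to $dh$. Kac's identity \cite{K54} states that $\mathbb E(S_t^*-S_{t-1}^*)=t^{-1}\mathbb E\max(S_t,0)$. Rotational invariance gives $\mathbb E\max(S_t,0)=W_t/\pi$. Integrating \eqref{dens} and dividing by $|\Lambda|=2$, we obtain
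\begin{equation}\label{fixed}
P(N\ge n)\to W_n/n\qquad\text{for each fixed }n .
\end{equation}

\section{Ballistic traps and the critical set}

To study long flights, let $\kappa\to\infty$ and $\beta\to0$ with $\beta\ge\beta_0\kappa^{-(1-\delta)/2}$, for some fixed $\beta_0>0$. Later $\beta$ will be of order $n^{-1/2}$. Implied constants may depend on $\delta$ and $\beta_0$, but not on $c$. Put
\[
H=\beta^{-1-\delta/2},\qquad a=H/\kappa,\qquad\eta=\delta/2,\qquad\sigma=\kappa^{-\delta/2}\ln\kappa .
\]
For large $\kappa$,
\begin{equation}\label{par}
Ha=H^2/\kappa\lesssim\kappa^{-\delta/2},\qquad\kappa^{-1}\le a\le\kappa^{-1/2}.
\end{equation}

For a point $(\varphi,h)$, let $\varphi_-=\varphi-c+\kappa\ln h$ be the preceding phase. The current and preceding values of $d_j$ are
\[
d=(2h+\sin\varphi)/\kappa-\cos\varphi,\qquad d_-=(2h-\sin\varphi_-)/\kappa-\cos\varphi_- .
\]
Unmarked integrals are over $d\varphi\,dh$. We write $\av{\cdot}$ for the mean over $\varphi$, and $\|\cdot\|_1$ for the $L^1$ norm on the circle.

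\begin{lemma}\label{area}
For nonnegative periodic functions $\gamma_1,\gamma_2$ and positive numbers $p,p'$,
\[
\int_{h\le H}\gamma_1(\varphi_-)\gamma_2(\varphi)\lesssim H\|\gamma_1\|_1\|\gamma_2\|_1,\qquad
\bigl|\{h\le H,\ |d_-|\le p,\ |d|\le p'\}\bigr|\lesssim Hpp' .
\]
\end{lemma}

\begin{proof}
Use $\varphi_-\in[0,2\pi)$ and the lift $\varphi\in\mathbb R$ as coordinates. Then $h=e^{(c+\varphi_--\varphi)/\kappa}$, and the area element is $(h/\kappa)\,d\varphi_-d\varphi$. Cover $\{h\le H\}$ by squares of side $2\pi$. The maxima of $h/\kappa$ on these squares form a geometric series with sum $O(H)$. This proves the first bound.

On each square, $(d_-,d)$ differs from $(-\cos\varphi_-,-\cos\varphi)$ by $O(a)$ in $C^1$. The zeros of the cosine are simple, so the second set has measure $O(pp')$ in each square.
\end{proof}

Define the \emph{critical set} $\cT=\{h\le H:\ |d_-d|\le2a^{2-\eta}\}$. A dyadic decomposition, Lemma~\ref{area}, and \eqref{par} give
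\begin{equation}\label{T}
|\cT|\lesssim Ha^{2-\eta}\ln\kappa\le\beta\,(Ha)^2a^{-\eta}\ln\kappa\lesssim\beta\sigma .
\end{equation}

We remove this set by a smooth weight. Fix a smooth nonincreasing function $\chi$, equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$, and let $\zeta=1-\chi$. Put $q_j=a/|d_j|$ and $z=(1+\beta^2/4)^{-1}$. At a point of age $t$, set
\[
\Phi_t=\prod_{j=1}^{t-2}\chi\Bigl(\frac{q_jq_{j+1}}{a^\eta}\Bigr)\prod_{j=1}^t\chi\Bigl(\frac{h_j}H\Bigr),\qquad Q=z^t\Phi_t .
\]
At points that belong to no flight, set $Q=0$. Thus $Q$ is a function on the half-cylinder with $0\le Q\le1$.

On the support of $\Phi_t$ we have $a_j\le a$ and $a^2/|d_{j-1}|\le a^\eta|d_j|$. Induction in \eqref{piv} then gives, for $j<t$,
\begin{equation}\label{hypb}
|p_j|\ge|d_j|/2,\qquad|a_{j+1}/p_j|\le2q_j,\qquad Xd_j=(\sin\varphi_j+O(1/\kappa))\,w_j .
\end{equation}
The last formula uses \eqref{w} and $a_j|w_{j-1}|\le2a^2|w_j/d_{j-1}|\lesssim|w_j|$. In particular, for $1\le j\le t-2$,
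\begin{equation}\label{grow}
|\xi_{j+2}|\ge|\xi_j|/(4q_jq_{j+1})\ge\tfrac14\kappa^{\delta/4}|\xi_j| .
\end{equation}

A flight satisfying \eqref{grow} separates from its neighbors by a large factor every two frames. It does not perform the almost regular motion that defines a trap. The next result, proved at the end of Sec.~5, says that almost all long flights are of this kind.

\begin{theorem}\label{traps}
Let $n\to\infty$ with $n\le\kappa^{1-\delta}$. Outside a set of flights of \eqref{map} with probability $o(n^{-1/2})$, the growth \eqref{grow} holds for all $1\le j\le\min(n,N)-2$, uniformly in $c$.
\end{theorem}

We record two more properties of $Q$. Let $F$ denote the map \eqref{map}. If $g$ is supported in $2\le h\le H/2$, then $Q\circ F=zQ$ on the support of $g\circ F$, except on $\cT$. By \eqref{T},
\begin{equation}\label{shift}
\int Qg=z\int Q\,(g\circ F)+O(\sigma\sup|g|).
\end{equation}
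Also, for each fixed $V$,
\begin{equation}\label{full}
\int_{h\le V}(1-Q)\to0 .
\end{equation}
Indeed, $S_t^*\to\infty$ almost surely. By \eqref{dens}, the points of age at most $t_0$ therefore fill all but an arbitrarily small part of $\{h\le V\}$ when $t_0$ is large. On these points $Q=z^t\to1$, outside a set of area at most $t_0|\cT|$.

\section{Long flights}

\subsection{Averaging over the phase}

Let $\rho(\varphi)=\zeta(|\cos\varphi|/2\sqrt a)$ and $\nu=(\rho/\cos)'$. Both vanish for $|\cos\varphi|\le\sqrt a$, and $|\nu|\lesssim\cos^{-2}\varphi$. Put $\ell=2\lceil3/\eta\rceil$. In the next two lemmas $k\in\{0,-1\}$, and the test functions are smooth and supported in $\ell+2\le h\le H/2$.

\begin{lemma}\label{ibp}
For a test function $\Gamma(\varphi,h)$,
\[
\Bigl|\int Qe^{ik\varphi_-}\Bigl[\rho(\varphi_-)\partial_\varphi\Gamma-\frac h\kappa\nu(\varphi_-)\Gamma\Bigr]\Bigr|\lesssim\sigma\bigl(\sup|\Gamma|+\sup|\partial_\varphi\Gamma|\bigr)+\int\frac h\kappa|\partial_h\Gamma| .
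\]
\end{lemma}

\begin{proof}
Since $h_t\le t$, only ages $t\ge\ell+2$ occur. Insert the factor $\Theta=\prod_{i=2}^\ell\chi(4q_{t-i})$. By Lemma~\ref{area} and area preservation, $Q\Theta\ne Q$ only on a set of area $O(Ha)$. As $a|\nu|\lesssim1$, the resulting error is admissible.

We now work on the support of $Q\Theta\rho(\varphi_-)$. There $q_{t-1}\le2\sqrt a$, and $q_{t-i}\le\frac14$ for $2\le i\le\ell$. Grouping the factors of \eqref{w} in pairs gives
\begin{equation}\label{decay}
|w_{t-i}|\le\min\bigl(2^{-i},(4a^\eta)^{\lfloor i/2\rfloor}\bigr).
\end{equation}
Hence $\sum_j|X\ln h_j|\lesssim1/\kappa\le a$.

\emph{The remainder.} Put
\[
R=a+\sum_{i=2}^{t-1}|w_{t-i}/d_{t-i}| .
\]
Each $|d_j|$ is at least $a^2$. By \eqref{decay} and the choice of $\ell$, the terms with $i>\ell$ therefore sum to $O(a)$. A term with $2\le i\le\ell$ is $O(a^{-1}q_{t-i}^2q_{t-i+1})$, and both of these $q$'s are at most $\frac14$. By Lemma~\ref{area} and a dyadic decomposition, its integral is $O(Ha\ln\kappa)$. So the integral of $R$ over the support, summed over all ages, is $O(\sigma)$.

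\emph{The derivatives.} The factor $\chi(q_{t-2}q_{t-1}/a^\eta)$ is locally equal to $1$, because $\sqrt a\ll a^\eta$. By \eqref{hypb}, the derivatives of all other cutoffs give $X(Q\Theta)=O(R)$.

The coefficient $a_j^2/|p_{j-1}p_j|$ in \eqref{dp} is at most $4a^\eta$. Summing \eqref{dp} therefore gives
\[
X\ln\cJ=-Xd_{t-1}/p_{t-1}+O(R).
\]
Moreover, $w_{t-1}=h/(\kappa p_{t-1})$ and $p_{t-1}=-\cos\varphi_-+O(a)$. Using \eqref{hypb} and $|\rho'|\lesssim1/|\cos\varphi|$, we get
\[
X\rho(\varphi_-)+\rho(\varphi_-)X\ln\cJ=-\frac h\kappa\nu(\varphi_-)+O\Bigl(R+\frac{a^2}{|\cos\varphi_-|^3}\Bigr).
\]
Similarly,
\[
X(e^{ik\varphi_-}\Gamma)=e^{ik\varphi_-}\partial_\varphi\Gamma+O\Bigl(\frac h\kappa|\partial_h\Gamma|+\frac{a|\Gamma|}{|\cos\varphi_-|}\Bigr).
\]
By Lemma~\ref{area}, the integrals of $a^2/|\cos\varphi_-|^3$ and $a/|\cos\varphi_-|$ over $\{|\cos\varphi_-|\ge\sqrt a,\ h\le H\}$ are $O(\sigma)$.

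\emph{The boundary terms.} For each $\varphi_0$ and $t$, apply \eqref{parts} to $U=Q\Theta\rho(\varphi_-)e^{ik\varphi_-}\Gamma$ on each interval of $h_1$ where $N\ge t$. At an endpoint where some $h_j\to0$, the boundary term vanishes: $\cJ$ contains the factor $a_j$, and the $|p_i|$ are bounded below. The only other endpoint is $h_1=\sin\varphi_0$. It contributes $O(a2^{-t}\sup|\Gamma|)$ by \eqref{decay}. Summing over the intervals and over $t$, and integrating over $\varphi_0$, proves the lemma.
\end{proof}

\begin{lemma}\label{avg}
Suppose that a test function $g$ satisfies $|g|\lesssim\gamma(\varphi)\le1$ and $|\partial_hg|\lesssim\gamma(\varphi)\kappa/h^2$. Then
\[
\Bigl|\int Qe^{ik\varphi_-}(g-\av g)\Bigr|\lesssim\sigma+\|\gamma\|_1\bigl(H\sqrt a+\ln H\bigr).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{ibp} to $\Gamma=\int_0^\varphi(g-\av g)\,d\varphi$. It satisfies $|\Gamma|\lesssim\|\gamma\|_1$ and $|\partial_h\Gamma|\lesssim\|\gamma\|_1\kappa/h^2$, and the second bound produces the logarithm. By Lemma~\ref{area}, the integrals of $(1-\rho(\varphi_-))|g-\av g|$ and of $a|\nu(\varphi_-)\Gamma|$ are $O(H\sqrt a\,\|\gamma\|_1)$.
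\end{proof}

\subsection{Cancellation of the drift}

Lemma~\ref{avg} bounds the mean kick only by $H\sqrt a$, which need not be small. A further cancellation between successive steps gives the bound we need. Put $m_0=\lceil2/\delta\rceil$, $m=2m_0+2$, and $h_*=\ell+m+6$.

\begin{lemma}\label{drift}
Let $\alpha(h)$ be smooth and supported in $[h_*,H/4]$, with derivatives of orders $0,\dots,m_0$ of size $O(1)$. Then $\int Q\,\alpha(h)e^{i\varphi}=O(\sigma)$.
\end{lemma}

\begin{proof}
Call the integral $I$. Lemma~\ref{ibp}, with $k=0$ and $\Gamma=-i\alpha e^{i\varphi}$, gives
\[
I=\int Q\,\alpha(h)e^{i\varphi}\,r(\varphi_-,h)+O(\sigma),\qquad r(\varphi,h)=1-\rho(\varphi)-i\frac h\kappa\nu(\varphi).
\]
Both $r$ and $\partial_hr$ are $O(\gamma)$, where $\gamma=\min(1,a/\cos^2\varphi)$ and $\|\gamma\|_1\lesssim\sqrt a$. For every $\gamma$ with this norm bound, the error in Lemma~\ref{avg} is $O(\sigma+Ha+\sqrt a\ln H)=O(\sigma)$.

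Go back one step using \eqref{shift}. With $h'=h+\sin\varphi$, the next phase is $2\varphi-\varphi_--\kappa\ln(h'/h)$. Hence
\[
I=z\int Qe^{-i\varphi_-}g+O(\sigma),\qquad g=\alpha(h')\,r(\varphi,h')\,e^{2i\varphi-i\kappa\ln(h'/h)} .
\]
Since $\kappa/h^2\ge1$, this $g$ satisfies the hypotheses of Lemma~\ref{avg}. We may therefore replace it by $b(h)=\av g$, for which $|b|\lesssim\sqrt a$ and $|b'|\lesssim\sqrt a\,\kappa/h^2$.

Now apply \eqref{shift} and Lemma~\ref{avg} alternately, $m+1$ times, with $k=0$ and $\gamma=\sqrt a$. This gives $I=z^{m+2}\int Qb_{m+1}+O(\sigma)$, where
\[
b_1(h)=\av{e^{-i\varphi}b(h+\sin\varphi)},\qquad b_{j+1}(h)=\av{b_j(h+\sin\varphi)} .
\]
Each step widens the support by at most $1$ on each side, so all supports are admissible.

We can write $b_{m+1}(h)=\int\mathcal K(v)\,b(h+v)\,dv$ with a fixed, compactly supported kernel $\mathcal K$. Its Fourier transform has modulus $|J_1(s)J_0(s)^m|\lesssim|s|^{-m_0-3/2}$, where $J_0$ and $J_1$ are Bessel functions. So $\mathcal K\in C^{m_0}$.

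Insert $b=\av g$ and integrate over $v$ first. For $|\sin\varphi|<\frac12$ we have $r=O(a)$. For $|\sin\varphi|\ge\frac12$, the phase $\vartheta(h)=\kappa\ln(1+\sin\varphi/h)$ satisfies
\[
\frac1{\vartheta'(h)}=-\frac{h(h+\sin\varphi)}{\kappa\sin\varphi}.
\]
This function and all its derivatives are $O(Ha)$. Integrating by parts $m_0$ times in $v$ gives
\[
|b_{m+1}|\lesssim a+(Ha)^{m_0}\lesssim a+\kappa^{-1}\lesssim a .
\]
Thus $\int Qb_{m+1}=O(Ha)=O(\sigma)$.
\end{proof}

\subsection{The tail of the distribution}

Let $\Phi_0=1$, and let $l_t=z^{t-1}(\Phi_{t-1}-\Phi_t)\ge0$ be the weight removed at step $t$. Write $Q_N=z^N\Phi_N$, with $Q_N=z^N=0$ if $N=\infty$. Then
\begin{equation}\label{cmp}
0\le z^N-Q_N\le\sum_{t\le N}l_t .
\end{equation}

Let $f$ be smooth, with $f'$ supported in $[h_*,H/4]$, and put $\Delta f=f(h+\sin\varphi)-f(h)$. Along each flight, $f(h_1)=f(h_{N+1})=f(0)$. Summation by parts, with $z^{-1}-1=\beta^2/4$, gives the exact balance
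\begin{equation}\label{bal}
\int Q\,\Delta f=-f(0)\int_\Lambda(1-Q_N)+\frac{\beta^2}4\int Qf+\int_\Lambda\sum_{t\le N}l_tf(h_t).
\end{equation}
We evaluate its left side using
\begin{equation}\label{tay}
\Delta f=f'\sin\varphi+\tfrac14f''\,(1-\cos2\varphi)+O\Bigl(\sup_{|v-h|\le1}|f'''(v)|\Bigr).
\end{equation}

\emph{The removed weight.} Take $f=\zeta(4h/H)$. By \eqref{tay} and Lemma~\ref{drift} with $\alpha=Hf'$, the left side of \eqref{bal} is $O(1/H)=o(\beta)$. Here $f(0)=0$, and the remaining terms on the right are nonnegative. So the weight removed at heights $h_t\ge H/4$ is $o(\beta)$.

At lower heights, $l_t\ne0$ only if the point of age $t-1$ lies in $\cT$. Such steps remove at most $|\cT|=o(\beta)$ in total. Therefore
\begin{equation}\label{loss}
\int_\Lambda\sum_{t\le N}l_t=o(\beta).
\end{equation}

\emph{The generating function.} Fix $V\ge2h_*$ and take
\[
f(h)=\int_h^\infty\beta\tilde f(v)\,dv,\qquad\tilde f(v)=e^{-\beta v}\zeta(v/V)\chi(4v/H).
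\]
Since $\beta H=\beta^{-\delta/2}$, the quantity $e^{-\beta H/8}$ is smaller than any power of $\beta$. Hence $f(0)\to1$ and $\int|f-\tilde f|\,dh=O(V)$. Up to a negligible term supported in $[H/8,H/4]$,
\[
f''=\beta^2\tilde f-\frac\beta Ve^{-\beta h}\zeta'(h/V).
\]
The terms of \eqref{tay} contribute to $\int Q\,\Delta f$ as follows.
\begin{itemize}
\item The term $f'\sin\varphi$ gives $O(\beta\sigma)=o(\beta)$, by Lemma~\ref{drift}.
\item The term $\frac14\beta^2\tilde f$ gives $\frac14\beta^2\int Qf+o(\beta)$.
\item The term $\frac14\beta^2\tilde f\cos2\varphi$ gives $O(\beta^2(H\sqrt a+\ln H))$, by Lemma~\ref{avg}. This is $o(\beta)$, because $a\lesssim1/H\le\beta$ implies $\beta H\sqrt a\lesssim\beta^{(1-\delta)/2}$.
\item The terms with $\zeta'$ give $-\pi\beta/2+o(\beta)$, because \eqref{full} allows us to replace $Q$ by $1$ on $h\le V$.
\item The remainder gives $O(\beta/V+\beta^2+\beta^3H)=O(\beta/V)+o(\beta)$.
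\end{itemize}
Substitute these into \eqref{bal}. The terms $\frac14\beta^2\int Qf$ cancel. Use \eqref{cmp} and \eqref{loss}, divide by $|\Lambda|=2$, and let $V\to\infty$ last. The result is
\begin{equation}\label{gen}
\mathbb E\,(1-z^N)=\frac\pi4\,\beta\,(1+o(1)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{sep}]
It suffices to consider sequences $(\kappa,c,n)$ with $\kappa\to\infty$ and $n\le\kappa^{1-\delta}$, along which $n$ is either constant or tends to infinity. The first case is \eqref{fixed}.

In the second case, fix $\tau>0$ and take $z=e^{-\tau/n}$. Then $\beta\sim2\sqrt{\tau/n}$, which is admissible. For the nonincreasing function $U_n(x)=\sqrt n\,P(N>nx)$, Eq.~\eqref{gen} gives
\[
\int_0^\infty e^{-\tau x}U_n(x)\,dx=\frac{\sqrt n}\tau\,\mathbb E\,(1-z^N)\longrightarrow\frac{\pi}{2\sqrt\tau}.
\]
The limit is the Laplace transform of $\frac12\sqrt{\pi/x}$. By the continuity theorem for Laplace transforms of measures \cite[Sec.~XIII.1]{F71}, $\int_0^xU_n\to\sqrt{\pi x}$ for every $x>0$. Monotonicity then gives $U_n(x)\to\frac12\sqrt{\pi/x}$. Taking $x$ near $1$, we obtain $P(N\ge n)\sim\frac12\sqrt{\pi/n}\sim W_n/n$.
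\end{proof}

\begin{proof}[Proof of Theorem~\ref{traps}]
Take $\beta=n^{-1/2}$, so that $z^n\ge e^{-1/4}$. If $\Phi_{\min(n,N)}=0$, then $\sum_tl_t\ge e^{-1/4}$. By \eqref{loss}, this event has probability $o(n^{-1/2})$. All other flights satisfy \eqref{grow}.
\end{proof}

\section{Conclusion}

For weak and fast modulation, westward flights in the meandering jet follow the law $W_n/n$ up to $\kappa^{1-\delta}$ frames. The law contains none of the parameters $L$, $C$, and $A_0$. Its tail \eqref{tails} corresponds to a coarse-grained density proportional to $|x_f|^{-3/2}$. Theorem~\ref{sep} concerns the separatrix map alone, so it also applies to other systems that reduce to \eqref{map}.

The result sharpens the picture of Ref.~\cite{UBP07}. In this regime a power law arises without stickiness. By Theorem~\ref{traps}, ballistic-island traps can affect the leading-order statistics only beyond $\kappa^{1-\delta}$ frames. Saddle traps are also rare: by area preservation, a flight of the map ever reaches a height below $h$ with probability at most $\pi h$. Such a passage adds only $\lambda^{-1}\ln(1/h)$ to its duration.

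The theorem is asymptotic, with $\varepsilon\to0$ taken before $\omega\to\infty$. It gives no error bound at the values $\varepsilon=0.0785$ and $\kappa\approx9$ used in Ref.~\cite{UBP07}, and it does not describe the far tail. It also stops short of the range $n\ll\kappa^2$ predicted in Ref.~\cite{CS84}. For $n$ of order $\kappa$ or larger, our bound on the area of the critical set is no longer small compared with $n^{-1/2}$. Going further would require finer control of the orbits that enter that set. Positive entropy has recently been proved for the standard map at large parameters \cite{OAI26,Sl26}. We have not used those results, but their methods may help with this step.

\end{document}
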